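# Dynamical Decimation Beyond the Gaussian Model: $z=1/\nu$ for Non-Convex Interactions on Koch Curves and Other Finitely Ramified Fractals

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rigorous form of dynamical decimation is given for continuous spins with a non-quadratic bond potential. It needs no ansatz for the perturbation, no convexity and no small coupling. We apply it to the single-spin transition dynamics on the nonbranching, branching and multibranching Koch curves, the Sierpinski gaskets and other finitely ramified fractals. For a broad class of even single-well potentials, of arbitrary strength, the decimated potential flows to a Gaussian fixed point and the critical exponents satisfy $z=1/\nu$. The relaxation time is determined up to constant factors, uniformly in the lattice size, for magnetic-like and energy-like perturbations alike. On expander graphs a potential of the same class relaxes exponentially slowly.

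PACS numbers: 64.60.Ht, 64.60.Ak, 05.50.+q

## I. Introduction

Near a continuous phase transition both the correlation length $\xi$ and the relaxation time $\tau$ diverge. If $\varepsilon$ measures the distance from the critical point, one writes $\xi\sim\varepsilon^{-\nu}$ and $\tau\sim\xi^z$. The exponents are expected to be insensitive to the details of the interaction [1]. Proofs of this insensitivity are scarce, because the master equation closes only for special models.

Real-space renormalization of the master equation [2] is well suited to fractals. Zhu and Yang [3] used it to obtain $z=1/\nu$ for the kinetic Gaussian model on three kinds of Koch curve. They assumed a perturbation linear in the spins and asked how general the relation is. For linear Langevin dynamics on fractals, it had been found by Giacometti *et al.* [4].

For convex interactions the restriction on the perturbation can be removed by known results. Amit [5] showed that the slowest mode of Gaussian heat-bath dynamics is linear. For uniformly convex potentials, $\tau\le C/\varepsilon$ holds on every graph, by the Brascamp–Lieb inequality [6] for Langevin dynamics and by the theorem of Ascolani, Lavenant and Zanella [7] for heat-bath dynamics.

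Non-convex interactions are harder. Bounds of the right order are known on a chain, where the bond variables obey a single constraint [8], and for hierarchical models near a Gaussian fixed point [9]. One decimation step can remove a moderate non-convexity [10]. A strong one can produce phase coexistence, as Biskup and Kotecký proved on the square lattice [11].

Their model, like those of Biskup and Spohn [12], is a mixture of Gaussian models. Buchholz, Cotar and Schweiger [13] recently represented essentially the whole class considered below as a mixture of convex models. They deduced scaling limits and inequalities of Brascamp–Lieb and Poincaré type. Such a mixture is our starting point. It immediately controls observables that are odd under spin reversal. Even observables, the energy among them, also feel the fluctuations of the mixing variables, and Appendix D shows that these cannot be controlled on all graphs.

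In this paper we control them on finitely ramified fractals, however strong the non-convexity. Suppose that one stage of the construction multiplies length by $L$, volume by $N$ and resistance by $\rho$. We prove

$$z=\frac1\nu=\frac{\ln(N\rho)}{\ln L}$$

for the full master equation. The result of Ref. [3] is the case of a Koch curve, a quadratic potential and a linear perturbation.

Section II gives a criterion, valid on any graph, that reduces the dynamical problem to the decimation of one cell. Section III verifies it on fractals and computes the exponents. Section IV contains the conclusions. The supporting calculations are in the appendices.

## II. Description of the method

Real spins $\sigma_i$ occupy a finite connected graph with coordination numbers $q_i$. For a bond $e=\langle i,l\rangle$ put $\eta_e=\sigma_i-\sigma_l$. The equilibrium distribution is

$$P_{\rm eq}(\sigma)\propto\exp\Big[-\sum_eV(\eta_e)-\frac\varepsilon2\sum_iq_i\sigma_i^2\Big].\tag{2.1}$$

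The boundary is either *free*, with $0<\varepsilon\le1$, or *pinned*, with some spins fixed at zero and $0\le\varepsilon\le1$. The potential satisfies three conditions:

(a) Symmetry: $V$ is even and $C^2$.

(b) Single well: $V'(x)\ge a_0x$ for $x\ge0$, with some $a_0>0$.

(c) Regularity: $V''$ is bounded and uniformly continuous.

The class is closed under multiplication by positive constants, so there is no high-temperature assumption. It contains $x^2/2+3(1-\cos x)$ and the potentials $-\ln(c_1e^{-k_1x^2/2}+c_2e^{-k_2x^2/2})$ of Ref. [11]. After rescaling the spins, the modified Gaussian model of Ref. [3] is $V=x^2/2$ with $\varepsilon=(k_c-k)/k$.

In the single-spin transition (heat-bath) dynamics, each unpinned spin is redrawn at rate one from its conditional equilibrium law. For $P=(1+f)P_{\rm eq}$ the master equation reads

$$\frac{df}{dt}=-\sum_i\big(f-E[f\mid\sigma_{-i}]\big),\tag{2.2}$$

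where $E$ is the equilibrium average and $\sigma_{-i}$ denotes the other spins. The relaxation time is

$$\tau=\sup_f\frac{\operatorname{Var}f}{\mathcal E(f)},\qquad \mathcal E(f)=\sum_iE\operatorname{Var}(f\mid\sigma_{-i}).\tag{2.3}$$

Every square-integrable perturbation decays in norm at least as fast as $e^{-t/\tau}$. Restricting $f$ to be odd or even under $\sigma\to-\sigma$ defines the magnetic-like time $\tau_M$ and the energy-like time $\tau_E$.

We shall use the quadratic forms

$$Q(\phi)=\sum_{\langle i,l\rangle}(\phi_i-\phi_l)^2,\qquad\|\phi\|^2=\sum_{\langle i,l\rangle}(\phi_i^2+\phi_l^2)=\sum_iq_i\phi_i^2,\qquad A(\phi)=Q(\phi)+\varepsilon\|\phi\|^2.$$

With $\phi$ ranging over fields that vanish at the pinned sites, put

$$\lambda=\min_{\|\phi\|=1}A(\phi),\qquad|\nabla f|_*=\sup_{A(\phi)\le1}|\partial_\phi f|.$$

The method has two stages. The first attaches a label to each bond. The following is a version of the representation of Ref. [13], and Appendix A gives a short proof.

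**Lemma 1.** *There are constants $0<a\le1\le K$ and even $C^2$ functions $V_\kappa$ such that*

$$e^{-V}=\int_0^1e^{-V_\kappa}\,d\kappa,\qquad a\le V_\kappa''\le K.\tag{2.4}$$

Inserting (2.4) on every bond gives a joint law of the spins and the labels $\kappa=(\kappa_e)$. Given $\kappa$, the spins have an even density $e^{-U}$ with $aA\le\operatorname{Hess}U\le KA$. Any density with these Hessian bounds has the following properties.

**(F1)** $\operatorname{Var}f\le a^{-1}E|\nabla f|_*^2$ [6].

**(F2)** A linear image $y=M\sigma$ has a density $e^{-U_M}$ with $aA_M\le\operatorname{Hess}U_M\le KA_M$, where $A_M(v)=\min\{A(\phi):M\phi=v\}$ [6]. Moreover, if $M\phi=v$, differentiation gives

$$\partial_v^2U_M(y)=E[\partial_\phi^2U\mid y]-\operatorname{Var}(\partial_\phi U\mid y).\tag{2.5}$$

**(F3)** In dimension $d$, an even density of this kind is at least $(a/K)^{d/2}$ times the centered Gaussian density with precision $KA$.

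**(F4)** If $I\le A\le C_0I$ and the mean has norm at most one, the density lies between two positive radial Gaussian functions $g_-\le g_+$. These depend only on $a,K,C_0,d$.

Properties (F3) and (F4) follow from Taylor's formula at the mode $y_*$. For (F4) one also uses $aE|y-y_*|^2\le E[(y-y_*)\cdot\nabla U]=d$.

The second stage is the decimation. Divide the bonds into connected cells $\alpha$, each with $p$ *terminals*. The terminals include every site of the cell that is pinned or shared with another cell. A subscript $\alpha$ on $Q$, $\|\cdot\|$ or $\kappa$ restricts it to the bonds of $\alpha$. Fixing the terminal spins $x_\alpha=x$ and integrating over the others gives

$$e^{-w_{\kappa_\alpha}(x)}=\int\exp\Big[-\sum_{e\in\alpha}V_{\kappa_e}(\eta_e)-\frac\varepsilon2\|\sigma\|_\alpha^2\Big]d\sigma_{\rm int}.\tag{2.6}$$

Given all terminal spins, the $\kappa_\alpha$ are independent, with laws $\pi(d\kappa_\alpha|x_\alpha)\propto e^{-w_{\kappa_\alpha}(x_\alpha)}d\kappa_\alpha$.

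Let $A_\alpha(y)$ be the minimum of $Q_\alpha(\phi)+\varepsilon\|\phi\|_\alpha^2$ over fields with terminal values $y$. Define

$$J_\alpha(x)=\sup_{A_\alpha(y)\le1}\operatorname{Var}_{\pi(\cdot|x)}\big(\partial_yw_{\kappa_\alpha}(x)\big).\tag{2.7}$$

This measures how much the force exerted by a cell depends on its labels. We need it to be small only on average. In particular, we never need the decimated potential to be convex for large spin differences.

**Proposition 2.** *Put $\theta=(a/K)^{p/2}$ and suppose that*

$$E[J_\alpha(x_\alpha)\mid\kappa]\le a\theta/2\quad\text{for all }\alpha,\kappa.\tag{2.8}$$

*Then every square-integrable $f(\sigma)$ satisfies*

$$\operatorname{Var}f\le C\,E\operatorname{Var}(f\mid\kappa),\tag{2.9}$$

*where $C$ depends only on $a$, $K$ and the largest number $n_b$ of bonds in a cell.*

*Proof.* We first obtain a spectral gap for the labels by squaring a generator, a device used in Refs. [14,15]. For a function $F(\kappa)$ define

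$$\bar F_\alpha=E[F\mid\kappa_{-\alpha}],\qquad\mathcal V(F)=\sum_\alpha E(F-\bar F_\alpha)^2,$$

$$D_\alpha F=F-\int F\,\pi(d\kappa_\alpha|x_\alpha),\qquad\Gamma_F=\sum_\alpha D_\alpha F,\qquad\mathsf LF=E[\Gamma_F\mid\kappa].$$

By conditional independence, the $D_\alpha$ are commuting orthogonal projections on functions of the labels and terminal spins. Hence $\mathsf L$ is bounded, self-adjoint and nonnegative, and

$$E\Gamma_F^2\ge\sum_\alpha E(D_\alpha F)^2=\langle F,\mathsf LF\rangle.\tag{2.10}$$

By (F2) and (F3), the density of $x_\alpha$ given $\kappa$ is at least $\theta$ times a probability density independent of $\kappa$. Insert this bound into $E(D_\alpha F)^2$. For fixed $x_\alpha$, the quantity subtracted from $F$ depends only on $\kappa_{-\alpha}$, and $\bar F_\alpha$ is the best such approximation. Therefore

$$\theta\,\mathcal V(F)\le\langle F,\mathsf LF\rangle\le\mathcal V(F).\tag{2.11}$$

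The upper bound holds because further conditioning lowers the mean variance.

Next, $\partial_yD_\alpha F=\operatorname{Cov}_{\pi(\cdot|x_\alpha)}(F,\partial_yw_{\kappa_\alpha})$. Since $\sum_\alpha A_\alpha\le A$, the Cauchy–Schwarz inequality gives

$$|\nabla\Gamma_F|_*^2\le\sum_\alpha J_\alpha(x_\alpha)\int(F-\bar F_\alpha)^2\,\pi(d\kappa_\alpha|x_\alpha).$$

Thus (F1), (2.8) and (2.11) yield

$$E\operatorname{Var}(\Gamma_F\mid\kappa)\le\frac1a\sum_\alpha E\big[(F-\bar F_\alpha)^2\,E(J_\alpha\mid\kappa)\big]\le\frac12\langle F,\mathsf LF\rangle.\tag{2.12}$$

We may take $F$ bounded in this calculation and extend it by continuity. Subtracting (2.12) from (2.10) gives $E(\mathsf LF)^2\ge\frac12\langle F,\mathsf LF\rangle$. So $\mathsf L$ has no spectrum in $(0,\frac12)$. Its kernel consists of the constants, by (2.11) and the positivity of the density of $\kappa$. Consequently

$$\operatorname{Var}F\le2\mathcal V(F).\tag{2.13}$$

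To return to the spins, repeat the construction with $D'_\alpha F=F-E[F\mid\sigma,\kappa_{-\alpha}]$, obtaining $\Gamma'_F$ and $\mathsf L'$. Now $E[\Gamma'_F\mid\sigma]=0$. The analogue of (2.11) holds with $\theta'=(a/K)^{n_b}$. By (2.13), $\mathsf L'$ therefore has gap at least $\theta'/2$.

Because $|V'_\kappa(\eta)|\le K|\eta|$, the role of $J_\alpha$ is played by $K^2\sum_{e\in\alpha}\eta_e^2$. Its mean given $\kappa$ is at most $K^2n_b/a$. The first inequality of (2.12) then gives $E\operatorname{Var}(\Gamma'_F\mid\kappa)\le C\,\mathcal V(F)$.

Let $Ef=0$, $F=E[f\mid\kappa]$ and $\Phi=\mathsf L'^{-1}F$. Then $\theta'\mathcal V(\Phi)\le\langle\Phi,F\rangle\le(2/\theta')EF^2$. Since $E[f\Gamma'_\Phi]=0$,

$$EF^2=E\big[E(f|\kappa)\,E(\Gamma'_\Phi|\kappa)\big]=-E\operatorname{Cov}(f,\Gamma'_\Phi\mid\kappa)\le C\big[E\operatorname{Var}(f|\kappa)\big]^{1/2}\big[EF^2\big]^{1/2}.$$

The identity $\operatorname{Var}f=E\operatorname{Var}(f|\kappa)+EF^2$ now proves (2.9). ∎

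**Proposition 3.** *If (2.9) holds, then $\tau$, $\tau_M$ and $\tau_E$ lie between $c/\lambda$ and $C'/\lambda$. The constants depend only on $a$, $K$, $\max q_i$ and the constant in (2.9).*

*Proof.* At fixed $\kappa$ we need the convex bound of Ref. [7], for which we include a short argument. In the coordinates $\sqrt{q_i}\,\sigma_i$ we have $\operatorname{Hess}U\ge a\lambda$ and $\partial_i^2U\le K+1$. Put $\mathcal L_i=-\partial_i^2+(\partial_iU)\partial_i$ and $\mathcal L=\sum_i\mathcal L_i$. For a compactly supported test function $\chi$, Bochner's identities are

$$E(\mathcal L_i\chi)^2=E\big[(\partial_i^2\chi)^2+\partial_i^2U\,(\partial_i\chi)^2\big],$$

$$E(\mathcal L\chi)^2=E\Big[\sum_{i,l}(\partial_i\partial_l\chi)^2+\nabla\chi\cdot\operatorname{Hess}U\,\nabla\chi\Big],$$

with all averages taken given $\kappa$. They imply $\sum_iE(\mathcal L_i\chi)^2\le\frac{K+1}{a\lambda}E(\mathcal L\chi)^2$.

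Each $\mathcal L_i\chi$ has mean zero given $\sigma_{-i}$. The functions $\mathcal L\chi$ are dense among mean-zero functions [16, Lemma 3]. Applying Cauchy–Schwarz to $\sum_iE[f\mathcal L_i\chi]$ therefore gives

$$\operatorname{Var}(f\mid\kappa)\le\frac{K+1}{a\lambda}\sum_iE\big[\operatorname{Var}(f\mid\sigma_{-i},\kappa)\,\big|\,\kappa\big].$$

The average of the sum over $\kappa$ is at most $\mathcal E(f)$. Hence (2.9) gives $\tau\le C'/\lambda$.

For the lower bounds, choose $\psi$ with $\|\psi\|=1$ and $A(\psi)=\lambda$, and put $\ell=\sum_iq_i\psi_i\sigma_i$. By (F2), the density of $\sqrt\lambda\,\ell$ is at most $\sqrt{K/2\pi}$. Thus the odd function $\ell$ and the even function $|\ell|$ both have variance at least $c/\lambda$. For any bond $e$ at $i$ we have $E\operatorname{Var}(\sigma_i|\sigma_{-i})\le E\eta_e^2\le1/a$. Therefore $\mathcal E(|\ell|)\le\mathcal E(\ell)\le a^{-1}\max q_i$. ∎

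## III. Kinetic non-Gaussian model on fractal geometries

### A. The lattices and the main result

Let $G_0$ be the complete graph on $p\ge2$ terminals. A *generator* $G_1$ is a connected union of $N$ bond-disjoint copies of $G_0$, with $p$ of its sites marked as terminals. Replacing each copy by $G_n$ produces $G_{n+1}$ and multiplies lengths by $L>1$. We assume:

(G1) Each terminal of $G_1$ lies in exactly one copy, and no copy contains two terminals of $G_1$.

(G2) Either $p=2$, or every permutation of the terminals extends to a symmetry of $G_1$ that permutes the copies.

The lattice $G_n$ consists of $N^{n-j}$ copies of $G_j$, called *$j$-cells*, which meet only at their terminals. By (G1), a site lies in at most $N$ of them. The pinned boundary condition fixes the terminals of $G_n$.

Let $Q_0$ be the form $Q$ on $G_0$. By (G2), the minimum of $Q$ on $G_1$ with terminal values $x$ equals $\rho^{-1}Q_0(x)$ for a constant $\rho$. On $G_j$ it is therefore $\rho^{-j}Q_0(x)$. The minimizers are called harmonic. Put $\Lambda=N\rho$.

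Below, $c$ and $C$ are positive constants depending only on $V$ and the generator. The sign $\asymp$ means equality up to such constants.

**Theorem.** *Assume (a)–(c), (G1) and (G2). There are $\varepsilon_0>0$ and integers $n_0,l_0$ such that the following holds on $G_n$ for all $n\ge n_0$ and $\varepsilon\le\varepsilon_0$.*

*(i) Every smooth $f$ satisfies $\operatorname{Var}f\le C\,E|\nabla f|_*^2$, and*

$$\tau\asymp\tau_M\asymp\tau_E\asymp\begin{cases}\varepsilon^{-1},&\text{free boundary},\\(\varepsilon+\Lambda^{-n})^{-1},&\text{pinned boundary}.\end{cases}\tag{3.1.1}$$

*(ii) Take a free boundary, define the integer $r$ by $\Lambda^{-r-1}<\varepsilon\le\Lambda^{-r}$, and let $n\ge r$. Let $d_r(i,l)$ be the least number of $r$-cells in a chain joining $i$ to $l$. Then*

$$|E\sigma_i\sigma_l|\le C\rho^re^{-c\,d_r(i,l)}.\tag{3.1.2}$$

*If $i$ and $l$ lie in a common $(r-l_0)$-cell, then $E\sigma_i\sigma_l\ge c\rho^r$.*

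We shall use the fact that $\rho>1$ and three estimates of a standard kind [17], all proved in Appendix B.

**(E1)** For sites $i,l$ of a $j$-cell $\alpha$,

$$(\phi_i-\phi_l)^2\le C\rho^jQ_\alpha(\phi),\qquad\phi_i^2\le C\rho^j\big[Q_\alpha(\phi)+\Lambda^{-j}\|\phi\|_\alpha^2\big].$$

**(E2)** Let $\phi$ equal $y$ on the terminals of one $j$-cell, vanish on all other terminals of $j$-cells, and be harmonic inside each $j$-cell. Then $Q(\phi)\le C\rho^{-j}|y|^2$ and $\|\phi\|^2\le CN^j|y|^2$.

**(E3)** There is $\vartheta<1$ such that $Q_\alpha(\phi)\le\vartheta^{n-j}Q(\phi)$ for every harmonic $\phi$ on $G_n$ and every $j$-cell $\alpha$.

Fix a linear map $P:\mathbb R^p\to\mathbb R^{p-1}$ with $|Px|^2=Q_0(x)$. The rescaled spin differences of a $j$-cell are $u_\alpha=\rho^{-j/2}Px_\alpha$. They satisfy $|u_\alpha(\phi)|^2\le Q_\alpha(\phi)$. If $n>j$, a $j$-cell has at most one pinned terminal. So when $\varepsilon\Lambda^j\le1$, (E2) gives

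$$|v|^2\le\min\{A(\phi):u_\alpha(\phi)=v\}\le C_0|v|^2.\tag{3.1.3}$$

We fix the functions $g_\pm$ of (F4) for this $C_0$ and $d=p-1$. They do not depend on $j$ or $n$.

### B. The Gaussian fixed point

In this subsection $\varepsilon=0$. The decimated potential (2.6) of $G_j$ then depends only on $u$, and we call it $W_\kappa(u)$. It is even, and (F2), applied to fields modulo constants, gives

$$a\le S_\kappa(u):=\operatorname{Hess}W_\kappa(u)\le K.$$

Write $\pi_j(d\kappa|u)\propto e^{-W_\kappa(u)}d\kappa$ and $\pi_j=\pi_j(\cdot|0)$. Let $\gamma$ be the standard Gaussian law of $u$, and put $\mathbb P_j=\pi_j\otimes\gamma$.

**Proposition 4.** *There is a constant $k_*\in[a,K]$ such that $S_\kappa(u)\to k_*I$ in $\mathbb P_j$-probability as $j\to\infty$.*

*Proof.* Define

$$k_*=\inf\{s:\ \mathbb P_j(\|S\|_{\rm op}>s)\to0\}.\tag{3.2.1}$$

Split $S-k_*I=S^+-S^-$ into positive and negative parts. By definition, $S^+\to0$ in probability. Put $\bar S^\pm(\kappa)=\int S_\kappa^\pm(u)g_\pm(u)\,du$. For $p>2$, the permutations of the terminals act irreducibly on $u$. So (G2) implies in all cases that

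$$\int\bar S^\pm\,d\pi_j=s_j^\pm I$$

for some numbers $s_j^\pm\ge0$. Boundedness of $S$ gives $s_j^+\to0$. Since $g_->0$, it remains to show $s_j^-\to0$.

Fix $j$ and $R$, and consider $G_n$ with $n>j$, with labels $\kappa$ and terminal differences $|u|\le R$. Given a unit vector $v$, let $\phi$ be harmonic on $G_n$ with $u(\phi)=v$. Put $v_\alpha=u_\alpha(\phi)$ for each $j$-cell. Then $\sum_\alpha|v_\alpha|^2=1$, and $|v_\alpha|^2\le\vartheta^{n-j}$ by (E3). Integrating out the interiors of the $j$-cells and using (2.5), we find

$$v\cdot S_\kappa(u)v\le\sum_\alpha E\big[v_\alpha\cdot S_{\kappa_\alpha}(u_\alpha)v_\alpha\,\big|\,\kappa,u\big].\tag{3.2.2}$$

*Most cells are nearly centered.* Let $f=\sum_\alpha\zeta_\alpha\cdot u_\alpha$ with $\sum_\alpha|\zeta_\alpha|^2=1$. Then

$$\partial_vE[f\mid\kappa,u]=\partial_\phi f-\operatorname{Cov}(f,\partial_\phi U\mid\kappa,u).$$

Here $|\partial_\phi f|\le1$, $|\nabla f|_*\le1$ and $|\nabla\partial_\phi U|_*\le K$. By (F1), the derivative has modulus at most $1+K/a$ in every unit direction. The mean vanishes at $u=0$, so

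$$\sum_\alpha\big|E[u_\alpha\mid\kappa,u]\big|^2\le CR^2.$$

By (F2), (F4) and (3.1.3), the density of $u_\alpha$ thus lies between $g_-$ and $g_+$ for all but $CR^2$ cells. Equation (3.2.2) becomes

$$\sup_{|u|\le R}v\cdot S_\kappa(u)v\le k_*+\sum_\alpha v_\alpha\cdot(\bar S^+-\bar S^-)(\kappa_\alpha)\,v_\alpha+CR^2\vartheta^{n-j}.\tag{3.2.3}$$

*A cell interacts boundedly with the rest of the lattice.* As in energy–entropy arguments for chains [18], this is what prevents long-range order of the labels. The measure $\pi_n$ is proportional to $Z(\kappa)d\kappa$, where $Z$ is the partition function of the pinned lattice. In that system, the density of $u_\alpha$ at zero has the form

$$e^{-W_{\kappa_\alpha}(0)}\,Z'(\kappa_{-\alpha})/Z(\kappa),$$

and it lies between $g_-(0)$ and $g_+(0)$. Put $B=g_+(0)/g_-(0)$. It follows that under $\pi_n$, the law of $\kappa_\alpha$ given the labels of any other cells lies between $B^{-1}\pi_j$ and $B\pi_j$.

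*Averaging over the cells.* Reveal the $\kappa_\alpha$ one at a time. The conditional mean of the $\alpha$-th term in (3.2.3) is at most $(Bs_j^+-B^{-1}s_j^-)|v_\alpha|^2$. The deviations from these means are martingale differences, with total variance at most

$$C\sum_\alpha|v_\alpha|^4\le C\vartheta^{n-j}.$$

Apply this to a fine finite net of unit vectors $v$. Let $n\to\infty$ and then $R\to\infty$. We obtain $\mathbb P_n(\|S\|_{\rm op}>s)\to0$ for every $s>k_*+Bs_j^+-B^{-1}s_j^-$. The minimality in (3.2.1) forces

$$s_j^-\le B^2s_j^+\longrightarrow0.\qquad∎$$

We need the following consequence:

$$I_j(u):=\int|\nabla W_\kappa(u)-k_*u|^2\,\pi_j(d\kappa|u),\qquad\delta_j:=\int I_j\,g_+\,du\longrightarrow0.\tag{3.2.4}$$

Indeed, $\nabla W_\kappa(u)-k_*u$ is odd in $u$. By the Gaussian Poincaré inequality and Proposition 4, it tends to zero in $L^2(\mathbb P_j)$. Since $\pi_j(\cdot|u)\le e^{K|u|^2/2}\pi_j$, the contribution of any ball to $\delta_j$ tends to zero. Outside the ball we use $I_j(u)\le K^2|u|^2$.

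By Jensen's inequality, (3.2.4) also shows that the decimated potential of the original model, $-\ln\int e^{-W_\kappa(u)}d\kappa$, converges locally uniformly to $k_*|u|^2/2$ once its value at zero is subtracted.

### C. The relaxation time

Use the $j$-cells as the cells of Sec. II. At fixed $j$, a small $\varepsilon$ is a regular perturbation. Appendix C shows that

$$\lim_{\varepsilon_0\downarrow0}\ \sup_{\varepsilon\le\varepsilon_0,\ n>j,\ \alpha,\ \kappa}E[J_\alpha(x_\alpha)\mid\kappa]\le\delta_j.\tag{3.3.1}$$

The threshold $a\theta/2$ in (2.8) does not depend on $j$, because cells of every size have $p$ terminals. Choose $j$ with $\delta_j<a\theta/4$, and then choose $\varepsilon_0$ small. The criterion (2.8) then holds for all $n>j$ and $\varepsilon\le\varepsilon_0$.

Proposition 2 and (F1) give $\operatorname{Var}f\le CE|\nabla f|_*^2$. Proposition 3 gives $\tau\asymp\tau_M\asymp\tau_E\asymp1/\lambda$. For a free boundary, $\lambda=\varepsilon$.

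For a pinned boundary, (E1) gives $\|\phi\|^2\le C\Lambda^nQ(\phi)$. Conversely, take $\phi$ as in (E2) with $j=n-1$, equal to one at a single unpinned terminal. It has $Q(\phi)\le C\rho^{-n}$. By (E1), it exceeds $1/2$ on an $(n-l_0)$-cell, for a fixed large $l_0$. Hence $\|\phi\|^2\ge cN^n$. Thus $\lambda\asymp\varepsilon+\Lambda^{-n}$, and part (i) is proved.

### D. The correlation length

We use the Helffer–Sjöstrand formula [19] with an exponential weight of Combes–Thomas type [20]. Fix $\kappa$ and a site $i$. In the original spin coordinates let $\mathcal L=-\Delta+\nabla U\cdot\nabla\ge0$. The formula states that

$$E[\sigma_i\sigma_l\mid\kappa]=E[h_l\mid\kappa],\qquad(\mathcal L+\operatorname{Hess}U)h=\mathbf 1_i,\tag{3.4.1}$$

where $h=(h_l(\sigma))_l$ and $\mathbf 1_i$ is the unit vector at $i$.

Let $0<\beta\le1$. Put $\psi_l=\beta d_r(i,l)$ at the terminals of the $r$-cells, and interpolate harmonically. Then $|\psi_l-\beta d_r(i,l)|\le\beta$ at every site. In each $r$-cell, $\psi$ varies by at most $\beta$ and $Q_\alpha(\psi)\le C\beta^2\rho^{-r}$.

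With $f_l=e^{\psi_l}h_l$, each bond $\langle l,l'\rangle$ satisfies

$$(e^{2\psi_l}h_l-e^{2\psi_{l'}}h_{l'})(h_l-h_{l'})=(f_l-f_{l'})^2-2[\cosh(\psi_l-\psi_{l'})-1]f_lf_{l'}.$$

Pair the equation for $h$ with $e^{2\psi}h$ and average at fixed $\kappa$. Discarding the nonnegative term containing $\mathcal L$ gives

$$E\Big[aA(f)-2K\sum_\alpha Q_\alpha(\psi)\max_{l\in\alpha}f_l^2\Big]\le e^{\psi_i}Ef_i.\tag{3.4.2}$$

By (E1) and $\Lambda^{-r}<\Lambda\varepsilon$, the subtracted term is at most $C\beta^2A(f)$. Fix $\beta$ so small that this is at most $aA(f)/2$. Since also $f_l^2\le C\rho^rA(f)$ for every $l$, (3.4.2) gives $EA(f)\le C\rho^r$, and then $|Ef_l|\le C\rho^r$. Multiplying by $e^{-\psi_l}$ and averaging over $\kappa$ proves (3.1.2).

For the lower bound, (E2) supplies a field with $\phi_i=1$ and $A(\phi)\le C\rho^{-r}$. By (F2), $E\sigma_i^2\ge c\rho^r$. If $i$ and $l$ share an $(r-l_0)$-cell, then (F1) and (E1) give $E(\sigma_i-\sigma_l)^2\le C\rho^{r-l_0}$. Choose $l_0$ large, and decrease $\varepsilon_0$ so that $r\ge l_0$. Then $E\sigma_i\sigma_l\ge c\rho^r$. This completes the proof of the Theorem. ∎

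### E. Koch curves and Sierpinski gaskets

By part (ii), correlations remain of the order of the variance inside an $(r-l_0)$-cell and decay exponentially over $r$-cells. The correlation length is therefore $\xi\asymp L^r\asymp\varepsilon^{-\ln L/\ln\Lambda}$. Comparison with (3.1.1) gives

$$z=\frac1\nu=\frac{\ln(N\rho)}{\ln L}.\tag{3.5.1}$$

At the critical point $\varepsilon=0$, the pinned lattice has $\tau\asymp(L^n)^z$ with the same exponent.

The generator of the multibranching Koch curve consists of two outer bonds in series with a middle part. The middle part is one bond in parallel with $m$ two-bond paths. Hence $N=2m+3$ and $\rho=2+2/(m+2)$. The branching curve is the case $m=1$. All the following lattices satisfy (G1) and (G2).

| Lattice | $N$ | $\rho$ | $L$ | $z=1/\nu$ |
|---|---|---|---|---|
| Nonbranching Koch curve | $4$ | $4$ | $3$ | $\ln16/\ln3$ |
| Branching Koch curve | $5$ | $8/3$ | $3$ | $\ln(40/3)/\ln3$ |
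| Multibranching Koch curve | $2m+3$ | $\frac{2(m+3)}{m+2}$ | $3$ | $\frac1{\ln3}\ln\frac{2(2m+3)(m+3)}{m+2}$ |
| Sierpinski gasket in dimension $d$ | $d+1$ | $\frac{d+3}{d+1}$ | $2$ | $\ln(d+3)/\ln2$ |

The first three values are those computed in Ref. [3] for the Gaussian model. They hold for every potential satisfying (a)–(c).

## IV. Conclusions

The relation $z=1/\nu$ on Koch curves is a property of a universality class. It does not depend on a quadratic or convex Hamiltonian, nor on a magnetic-like perturbation. The proof uses finite ramification twice. It makes the stiffness of a large cell deterministic, and it keeps the threshold (2.8) independent of the cell size.

The same exponent governs Langevin dynamics. The variance inequality in part (i) gives the upper bound $C/\lambda$ on its relaxation time. The test functions of Proposition 3 give the lower bound.

Some hypothesis on the lattice is necessary. Appendix D exhibits a potential satisfying (a)–(c), and graphs of bounded degree, for which $\tau$ is exponentially large in the volume at every fixed $\varepsilon$.

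Our constants are not explicit, since Proposition 4 gives no rate of convergence. Double-well potentials and infinitely ramified fractals are not covered.

## Appendix A: The mixture representation

Let $H=V-a_0x^2/2$. It is even and nondecreasing on $[0,\infty)$, and $|H''|\le M_2$ for some $M_2>0$. For $0<\delta\le1/(4M_2)$, the map $y(x)=x-\delta H'(x)$ is an odd increasing bijection with $y'\ge3/4$. Define $\tilde H$ by $\tilde H(0)=0$ and $\tilde H'(y(x))=H'(x)$. Then $\tilde H$ is even and nondecreasing on $[0,\infty)$, and

$$\tilde H''(y(x))=\frac{H''(x)}{1-\delta H''(x)}.\tag{A.1}$$

Thus $|\tilde H''|\le2M_2$, and $\tilde H''$ has a modulus of continuity independent of $\delta$. Put

$$e^{-H_\delta(x)}=\int e^{-\tilde H(y)-(x-y)^2/2\delta}\,dy.\tag{A.2}$$

Let $Y$ have density proportional to the integrand. Shifting the integration variable and differentiating gives

$$H_\delta''(x)=E\tilde H''(Y)-\operatorname{Var}\tilde H'(Y).$$

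The mode of $Y$ is $y(x)$, and its negative log-density has second derivative at least $1/(2\delta)$. Hence $E(Y-y(x))^2\le2\delta$. Together with (A.1), this shows that $H_\delta''\to H''$ uniformly as $\delta\to0$. Fix $\delta$ with $|H''_\delta-H''|\le a_0/2$.

For $0<\kappa<1$, the set $\mathcal I_\kappa=\{e^{-\tilde H}>\kappa\}$ is a nonempty symmetric interval, possibly the whole line. Define

$$e^{-V_\kappa(x)}=e^{-V(x)+H_\delta(x)}\int_{\mathcal I_\kappa}e^{-(x-y)^2/2\delta}\,dy.\tag{A.3}$$

Integration over $\kappa$ returns $e^{-V}$. The integral in (A.3) is even and log-concave, and its negative logarithm has second derivative at most $1/\delta$. Therefore $a_0/2\le V_\kappa''\le3a_0/2+1/\delta$, which proves Lemma 1.

## Appendix B: Estimates on the lattice

By (G1), the indicator of one terminal has energy $p-1$ on both $G_0$ and $G_1$. On $G_1$ it is not harmonic. Hence $\rho>1$.

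*Proof of (E1).* A site of a $j$-cell $\alpha$ lies in nested cells $\alpha_0\subset\dots\subset\alpha_j=\alpha$. A terminal of $\alpha_s$ is joined to any terminal of $\alpha_{s+1}$ by a chain of at most $N$ cells of level $s$. Between two terminals of such a cell, $\phi$ changes by at most $[\rho^sQ_\alpha(\phi)]^{1/2}$. Summing the geometric series gives the first inequality. The second follows because $\min_\alpha\phi^2\le N^{-j}\|\phi\|_\alpha^2$.

*Proof of (E2).* The field vanishes outside at most $pN$ cells of level $j$. In each of them its energy is at most $C\rho^{-j}|y|^2$. By the maximum principle, $|\phi_i|\le|y|$.

*Proof of (E3).* Suppose that a nonconstant harmonic field on $G_1$ had all its energy in one copy of $G_0$. Its maximum and minimum on that copy occur at different sites. By (G1), one of these is not a terminal of $G_1$. The differences along the bonds at that site have a nonzero sum, which contradicts harmonicity. By compactness, a copy therefore carries at most a fraction $\vartheta<1$ of the energy. Iterating over $n-j$ levels proves (E3).

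## Appendix C: Decimation at small positive $\varepsilon$

Fix $j$. In a $j$-cell write $\sigma=\bar x+\phi$, where $\bar x$ is the mean of the terminal spins, and put $h=\varepsilon\bar x$. The terminal values of $\phi$ are linear in $u$. Up to a term independent of $\kappa$, the potential (2.6) equals

$$\tilde w_\kappa(u,h,\varepsilon)=-\ln\int\exp\Big[-\sum_{e\in\alpha}V_{\kappa_e}(\eta_e)-h\langle1,\phi\rangle_\alpha-\frac\varepsilon2\|\phi\|_\alpha^2\Big]d\phi_{\rm int},\tag{C.1}$$

where $\langle\cdot,\cdot\rangle_\alpha$ is the scalar product of $\|\cdot\|_\alpha$. Note that $\tilde w_\kappa(u,0,0)=W_\kappa(u)$. Since $A_\alpha(y)\ge|u(y)|^2+\varepsilon\bar y^2$, the Cauchy–Schwarz inequality gives

$$J_\alpha(x)\le\tilde I(u,h,\varepsilon):=\int\Big[|\nabla_u\tilde w_\kappa-k_*u|^2+\varepsilon(\partial_h\tilde w_\kappa)^2\Big]\pi(d\kappa|x).\tag{C.2}$$

The energy in (C.1) is uniformly convex in the interior spins. Its gradient at $\phi_{\rm int}=0$ is at most $C_j(|u|+|h|)$. Hence the $s$-th moment of $|\phi|$ is at most $C_{j,s}(1+|u|+|h|)^s$, uniformly in $\kappa$ and $\varepsilon\le1$.

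Differentiating under the integral, we obtain

$$\tilde I\le C_j(1+|u|+|h|)^2.\tag{C.3}$$

The derivatives of $\tilde w_\kappa$ and $\nabla_u\tilde w_\kappa$ with respect to $h$ and $\varepsilon$ are means and covariances of functions of at most quadratic growth. They are therefore bounded on bounded sets, uniformly in $\kappa$. Consequently $\tilde I(u,h,\varepsilon)\to I_j(u)$ as $(h,\varepsilon)\to0$, uniformly for $|u|\le R$.

Now place the cell in $G_n$ and condition on all labels. The variables $u_\alpha$ and $h$ are centered and linear in the spins. Each component of $u_\alpha$ has gradient norm $|\nabla\cdot|_*$ at most one, and $|\nabla h|_*^2\le\varepsilon$. By (F1), applied to these variables and their squares, their fourth moments are bounded and $E[h^2|\kappa]\le\varepsilon/a$.

By (C.3), the event $\{|u_\alpha|>R\text{ or }|h|>\varepsilon^{1/4}\}$ thus contributes at most $C_j(R^{-2}+\varepsilon^{1/2})^{1/2}$ to $E[\tilde I\mid\kappa]$. For $\varepsilon\le\Lambda^{-j}$, the density of $u_\alpha$ is at most $g_+$. So the complementary event contributes at most $\delta_j+o(1)$ as $\varepsilon\to0$, uniformly in $n,\alpha,\kappa$. Letting $R\to\infty$ proves (3.3.1).

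## Appendix D: Slow relaxation on expanders

Take $d$-regular graphs with $n$ sites and $n_E=dn/2$ bonds, whose second adjacency eigenvalue is at most $d/10$. For a suitable fixed $d$ these exist with $n\to\infty$ [21]. Use a potential of the type in Ref. [11],

$$e^{-V(x)}=e^{-x^2/2}+\Theta^{1/d}e^{-\Theta x^2/2},$$

with a large constant $\Theta$, a free boundary and fixed $\varepsilon\in(0,1]$.

Let $\omega$ be the set of bonds that select the second term. Its weight is $\Theta^{|\omega|/d}(\det A_\omega)^{-1/2}$. Here $A_\omega$ is $\varepsilon d\,I$ plus the Laplacian with conductance $\Theta$ on $\omega$ and $1$ elsewhere. By Hadamard's inequality, the empty set and the full set both have weight at least $(2d)^{-n/2}$.

Let $\mathcal M$ be the event $n_E/2\le|\omega|\le n_E/2+d$. Let $s_1,s_2,\dots$ be the fractions of sites in the components of $\omega$. The eigenvalue bound gives $|\omega|/n_E\le\sum s_k^2+1/10$. On $\mathcal M$, the number $n_F$ of bonds in a spanning forest of $\omega$ therefore satisfies

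$$\frac{n_F}n=\sum_k\Big(s_k-\frac1n\Big)\ge\Big(\sum_ks_k^2-\frac2n\Big)^{1/2}\ge\frac35\qquad(n\ge50).$$

The matrix-tree theorem gives $\det A_\omega\ge\varepsilon\Theta^{n_F}$. Hence $\mathcal M$ has total weight at most $2^{n_E}\varepsilon^{-1/2}\Theta^{1-n/20}$. For $F=\mathbf 1\{|\omega|<n_E/2\}$, and for $\Theta$ and $n$ large, it follows that

$$\operatorname{Var}F\ge\sqrt\varepsilon\,e^{cn}\Pr(\mathcal M).\tag{D.1}$$

Deleting at most $d$ bonds from $\omega$ changes $F$ only on $\mathcal M$. Given $\sigma$, the bonds choose independently, so the Efron–Stein inequality gives $E\operatorname{Var}(F|\sigma)\le n_E\Pr(\mathcal M)$.

Put $f=E[F|\sigma]$, which is even. If the bonds at $i$ are deleted from $\omega$, the conditional mean of $F$ no longer depends on $\sigma_i$. Hence $\mathcal E(f)\le n\Pr(\mathcal M)$, and

$$\operatorname{Var}F\le(n_E+n\tau_E)\Pr(\mathcal M).$$

Comparison with (D.1) shows that $\tau_E$ grows at least exponentially in $n$.
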